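\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fail}{\texttt{Fail}}
\newcommand{\Filter}{\operatorname{Filter}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tz}{\widetilde{z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

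\title{Simple Differentially Private Sampling of Unbounded Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iverson, Kamath, and Mouzakis that $\widetilde{\cO}(d/\eps)$ samples suffice to sample from an arbitrary $d$-dimensional Gaussian under $(\eps,\delta)$-differential privacy, in polynomial time.
The proof replaces stable estimation of the mean and covariance by one random outlier threshold and a one-sided comparison of densities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We hold independent draws from an unknown distribution, and wish to publish one point with nearly that distribution.
Any of the draws would do, were it not for \emph{differential privacy} (DP)~\cite{DMNS06}.
One could learn the distribution privately and sample from the estimate, but Raskhodnikova, Sivakumar, Smith, and Swanberg~\cite{RSSS21}, who posed the problem, showed that this can be wasteful.

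For a Gaussian $\cN(\mu,\Sigma)$ on $\bR^d$, Ghazi, Hu, Kumar, and Manurangsi~\cite{GHKM23} gave a near-optimal private sampler using $\widetilde{\cO}(d/\eps)$ samples when $\Sigma$ is known up to a constant factor.
Iverson, Kamath, and Mouzakis~\cite{IKM25} removed the assumption on $\Sigma$.
Their proof has two substantial parts:
\begin{enumerate}
    \item the stable covariance and mean estimators of Brown, Hopkins, and Smith~\cite{BHS23}, which reweight the data so that neighboring datasets yield close estimates whenever a private test passes;
    \item an analysis showing that close estimates yield close output distributions, which treats the mean and covariance separately and uses the Hanson--Wright inequality.
\end{enumerate}
Does a private sampler need stable estimates at all?

\subsection{Results and Techniques}
\label{subsec:results}

We show that it does not, and obtain a simpler proof of the main theorem of~\cite{IKM25} by means of a simpler algorithm.

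\begin{theorem}[\cite{IKM25}]
\label{thm:informal}
For $\alpha,\eps\in(0,1]$ and $\delta\in(0,\eps/10]$, there is a polynomial-time $(\eps,\delta)$-DP algorithm that takes
\[
    n=\cO\left(\frac{\log(1/\delta)}{\eps}\left(d+\log\frac{\log(1/\delta)}{\alpha\eps}\right)\right)
\]
independent samples from any $\cN(\mu,\Sigma)$, and whose output is within total variation distance $\alpha$ of $\cN(\mu,\Sigma)$.
\end{theorem}

Our formal statement (Theorem~\ref{thm:formal}) has slightly smaller logarithms, and covers singular $\Sigma$ without the preprocessing used in~\cite{IKM25}.

It is enough to achieve \emph{some constant} privacy parameter, because running on a random $\Theta(\eps)$ fraction of the data then gives parameter $\eps$.
On this subsample, we draw one random integer $J\in\{0,\dots,2k\}$, where $k=\cO(\log(1/\delta))$.
We repeatedly delete points whose leverage exceeds $1/(6k-J)$, and fail if more than $J$ points are deleted.
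Otherwise, we output a random affine combination of the remaining points.
On Gaussian data, with high probability nothing is deleted, and the combination of all the points is exactly Gaussian.

This procedure is not stable: changing one point can trigger $\Theta(k)$ deletions and change the covariance by a constant factor.
However, the density of $\cN(0,1)$ is everywhere at most $\sqrt2$ times that of $\cN(0,2)$, even though the reverse ratio is unbounded.
A constant-factor change in covariance is thus harmless, provided that it is an \emph{increase}.
The random threshold lets us arrange this, by comparing the run with $J=j$ on one dataset to the run with $J=j+1$ on its neighbor.
The second run keeps every point that the first one keeps, except possibly the changed point.
Adding points can only increase the unnormalized output density, so the extra points cost just a ratio of normalizing constants.
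What remains is the loss of a single low-leverage point, which is a rank-one calculation.

Accordingly, the proof involves no weights, no score function, no separate mean estimator, and no matrix concentration.
One scalar tail bound serves for both privacy and utility.

\subsection{Related Work}
\label{subsec:related}

The closest works are~\cite{IKM25} and the recent paper of Zare Moayedi, Yassaee, and Ebrahimi~\cite{ZYE26}, which generates many samples and recovers the $\widetilde{\cO}(d/\eps)$ bound for one.
Both use the stable weights of~\cite{BHS23}, a propose-test-release step~\cite{DL09}, and a two-sided comparison of densities whose parameters are close in trace norm.
Our contribution is the one-sided comparison (Lemma~\ref{lem:domination} and Proposition~\ref{prop:constant}), which, together with subsampling, makes that stability unnecessary.

The other ingredients are known, and we reprove what we need of them.
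Combining the data along a random unit vector is due to~\cite{GHKM23}.
Our output rule is, in distribution, that of~\cite{ZYE26} for a single output and weights in $\{0,1\}$; they relate it to sample amplification~\cite{AGHSV24}.
They also append a coordinate $1$ to each point to treat the mean and covariance together, as we do.
The outlier filter and its nesting property come from~\cite{BHS23}, where they are the first step in constructing the stable weights.
Kuditipudi, Duchi, and Haque~\cite{KDH23} prune without weights, using noisy thresholds and a noisy cap on the number of deletions.
They add separate noise for each point and prove stability of the resulting covariance, with a sample size that scales as $d/\eps^2$.
Shifting a noisy threshold by one is familiar from the sparse vector technique~\cite{DR14}, and amplification by subsampling is standard~\cite{KLNRS11,BBG18}.

\subsection{Organization of the Paper}

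Section~\ref{sec:prelim} fixes notation and proves two elementary facts.
Section~\ref{sec:filter} describes the outlier filter.
Section~\ref{sec:sampling} gives the sampler and its analysis.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Basic Facts}

\textbf{Linear Algebra Preliminaries.}
We write $[m]=\{1,\dots,m\}$, $a_+=\max\{a,0\}$, and $\preceq$ for the semidefinite order.
For $z\in\bR^d$, let $\tz=(1,z)\in\bR^{d+1}$.
Given a dataset $x=(x_1,\dots,x_m)$ and a nonempty $S\subseteq[m]$, define
\[
    A_S=\sum_{i\in S}\tx_i\tx_i^\top,\qquad
    \mu_S=\frac1{|S|}\sum_{i\in S}x_i,\qquad
    W_S=\sum_{i\in S}(x_i-\mu_S)(x_i-\mu_S)^\top .
\]
When $A_S$ is invertible, the \emph{leverage} of $z$ is $h_S(z)=\tz^\top A_S^{-1}\tz$.
Primes denote the same quantities for a dataset $x'$.

\begin{fact}
\label{fact:lift}
We have $\det A_S=|S|\det W_S$. If this is nonzero, then for all $z,w\in\bR^d$,
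\[
    \tz^\top A_S^{-1}\widetilde w=\frac1{|S|}+(z-\mu_S)^\top W_S^{-1}(w-\mu_S).
\]
\end{fact}

\begin{proof}
The linear change of coordinates $(1,z)\mapsto(1,z-\mu_S)$ has determinant $1$, and turns $A_S$ into the block-diagonal matrix with blocks $|S|$ and $W_S$.
\end{proof}

\noindent\textbf{Probability Preliminaries.}
Throughout, $\theta$ is a uniformly random unit vector in the $(m-1)$-dimensional space $H=\{a\in\bR^m:\sum_i a_i=0\}$.

\begin{fact}
\label{fact:sphere}
Let $u\in\bR^r$ list the inner products of $\theta$ with $r\le m-2$ fixed orthonormal vectors in $H$.
Then $u$ has density proportional to $(1-\|u\|^2)^{(m-r-3)/2}$ on the unit ball, and for all $\tau\ge0$,
\[
    \pr{\|u\|^2>\tau}\le e^{r/2-\tau m/8}.
\]
\end{fact}

\begin{proof}
Write $\theta=g/\|g\|$ for a standard Gaussian vector $g$ in $H$.
Then $u$ is rotationally invariant and $\|u\|^2\sim\mathrm{Beta}(\frac r2,\frac{m-1-r}2)$, which gives the density.
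Also, $\|g\|$ is independent of $u$, and $\|g\|u\sim\cN(0,\id_r)$.
Jensen's inequality over $\|g\|^2$ gives $\ex{e^{(m-1)\|u\|^2/4}}\le\ex{e^{\|g\|^2\|u\|^2/4}}=2^{r/2}$.
Now apply Markov's inequality and $m-1\ge m/2$.
\end{proof}

\subsection{Privacy Preliminaries}

\begin{definition}[\cite{DMNS06}]
Two datasets of the same size are \emph{neighbors} if they agree outside one index.
An algorithm $M$ is $(\eps,\delta)$-DP if $\pr{M(X)\in E}\le e^\eps\,\pr{M(X')\in E}+\delta$ for all neighbors $X,X'$ and all measurable $E$.
\end{definition}

\section{The Outlier Filter and its Properties}
\label{sec:filter}

\begin{definition}
For $t>0$, a set $S\subseteq[m]$ is \emph{$t$-good} for $x$ if $t\,\tx_i\tx_i^\top\preceq A_S$ for every $i\in S$.
\end{definition}

When $A_S$ is invertible, this says that $h_S(x_i)\le1/t$ for every $i\in S$.
Goodness is preserved when $t$ decreases.
It is also preserved when an affine map is applied to the data, since such a map acts linearly on the $\tx_i$.
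If $S$ is $t$-good, then for every $i\in[m]$,
\begin{equation}
\label{eq:delete}
    A_{S\setminus\{i\}}\succeq(1-1/t)\,A_S .
\end{equation}

To compute $\Filter_t(x)$, start with $S=[m]$.
While some $i\in S$ violates $t\,\tx_i\tx_i^\top\preceq A_S$, delete it from $S$.
Return the final set, which is $t$-good (and possibly empty).
The next lemma is the observation behind Lemmas~6 and~7 of~\cite{BHS23}.

\begin{lemma}
\label{lem:nesting}
If $x,x'$ agree outside index $i$ and $t>1$, then $\Filter_t(x)\setminus\{i\}\subseteq\Filter_{t-1}(x')$.
\end{lemma}

\begin{proof}
Let $R=\Filter_t(x)\setminus\{i\}$.
By~\eqref{eq:delete}, $(t-1)\,\tx_\ell\tx_\ell^\top\preceq A_R$ for all $\ell\in R$.
The datasets agree on $R$, so $A_R\preceq A'_T$ for every $T\supseteq R$.
Hence, as long as the current set of $\Filter_{t-1}(x')$ contains $R$, no element of $R$ can be deleted.
\end{proof}

\section{Near-Optimal Sampling with One Random Threshold}
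\label{sec:sampling}

We state the algorithm in Section~\ref{subsec:sampler}, prove utility in Section~\ref{subsec:utility} and privacy in Section~\ref{subsec:privacy}, and conclude in Section~\ref{subsec:wrap}.

\subsection{The Sampler and its Guarantees}
\label{subsec:sampler}

Fix $\alpha,\eps\in(0,1]$ and $\delta\in(0,\eps/10]$, and set
\begin{equation}
\label{eq:params}
    k=\left\lceil32\ln\frac\eps\delta\right\rceil,\qquad
    m=\left\lceil200k\left(d+\ln\frac{200k}\alpha\right)\right\rceil,\qquad
    n=\left\lceil\frac{23m}\eps\right\rceil .
\end{equation}

\begin{algorithm}[H]
\caption{Random-Threshold Gaussian Sampler}
\label{alg:sampler}
\textbf{Input:} $X_1,\dots,X_n\in\bR^d$. \qquad \textbf{Output:} an element of $\bR^d\cup\{\Fail\}$.
\begin{algorithmic}[1]
    \State Let $x=(x_1,\dots,x_m)$ be the entries of $X$ at a uniformly random $m$-tuple of distinct indices.\label{ln:subsample}
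    \State Draw $J\in\{0,\dots,2k\}$ with $\pr{J=j}=\pi_j\propto2^{-|j-k|}$.\label{ln:first}
    \State Let $S\gets\Filter_{6k-J}(x)$.
    \State \textbf{if} $|S|<m-J$ \textbf{then return} \Fail.
    \State Draw $\theta$, and \textbf{return} $Z_S=\mu_S+\sqrt{1-1/|S|}\,\sum_{i\in S}\theta_i(x_i-\mu_S)$.\label{ln:last}
\end{algorithmic}
\end{algorithm}

Note that $\theta$ always has $m$ coordinates, however many points were deleted.

\begin{theorem}
\label{thm:formal}
Algorithm~\ref{alg:sampler} runs in polynomial time on every input, uses
\[
    n=\cO\left(\frac{\log(\eps/\delta)}{\eps}\left(d+\log\frac{\log(\eps/\delta)}{\alpha}\right)\right)
\]
samples, and satisfies the following.
\begin{itemize}
    \item \textbf{Privacy.} It is $(\eps,\delta)$-DP.
    \item \textbf{Utility.} For every $\mu\in\bR^d$ and $\Sigma\succeq0$, its output $Z$ on $X\sim\cN(\mu,\Sigma)^{\otimes n}$ has $\TV(Z,\cN(\mu,\Sigma))\le\alpha$.
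\end{itemize}
\end{theorem}

\subsection{Establishing Utility}
\label{subsec:utility}

\begin{proposition}
\label{prop:utility}
If $X\sim\cN(\mu,\Sigma)^{\otimes n}$, then $\TV(Z,\cN(\mu,\Sigma))\le\alpha$.
\end{proposition}

\begin{proof}
We have $x\sim\cN(\mu,\Sigma)^{\otimes m}$ and $Z_{[m]}=\sum_i a_ix_i$, where $a_i=1/m+\sqrt{1-1/m}\,\theta_i$.
Since $\sum_i a_i=\sum_i a_i^2=1$ for every $\theta$, it follows that $Z_{[m]}\sim\cN(\mu,\Sigma)$.
The algorithm outputs $Z_{[m]}$ whenever $[m]$ is $6k$-good.
It remains to show that this has probability at least $1-\alpha$.

As affine maps preserve goodness, we may take $\mu=0$ and $\Sigma=\id_d$.
Let $B$ be the $d\times m$ matrix with columns $x_i-\mu_{[m]}$.
Its rows are independent standard Gaussian vectors in $H$, so $\Pi=B^\top(BB^\top)^{-1}B$ projects onto a uniformly random $d$-dimensional subspace of $H$.
By Fact~\ref{fact:lift}, $h_{[m]}(x_i)=1/m+\|\Pi e_i\|^2$, where $e_i$ is the $i$-th standard basis vector.
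The component of $e_i$ in $H$ has squared length $1-1/m$.
By rotational invariance, $\|\Pi e_i\|^2$ is therefore distributed as $(1-1/m)\|u\|^2$, with $u$ as in Fact~\ref{fact:sphere} for $r=d$.
Since $1/m\le1/(12k)$, the probability that some leverage exceeds $1/(6k)$ is at most
\[
    m\,\pr{\|u\|^2>\tfrac1{12k}}\le m\,e^{d/2-m/(96k)}\le200k\,e^{d/2-m/(200k)}\le\alpha,
\]
using $m\le200k\,e^{m/(200k)}$ and then~\eqref{eq:params}.
\end{proof}

\subsection{Establishing Privacy}
\label{subsec:privacy}

From now on the datasets are arbitrary, and we write $\eta=e^{-k/32}\le\delta/\eps$.
There are three steps:
\begin{enumerate}
    \item we compute the density of $Z_S$ (Lemma~\ref{lem:density});
    \item we bound the effect of deleting one point and adding several (Lemma~\ref{lem:domination});
    \item we average over the threshold, and then over the subsample (Propositions~\ref{prop:constant} and~\ref{prop:privacy}).
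\end{enumerate}

\subsubsection{Identifying the Output Density}

\begin{lemma}
\label{lem:density}
Suppose that $s=|S|\ge m/2$ and $A_S$ is invertible. Let $\rho=\sqrt{1-1/s}$ and $N=(m-d-3)/2$.
Then, with $u$ as in Fact~\ref{fact:sphere} for $r=d$,
\begin{equation}
\label{eq:rep}
    Z_S=\mu_S+\rho\,W_S^{1/2}u
    \qquad\text{and}\qquad
    1-h_S(Z_S)=\rho^2(1-\|u\|^2).
\end{equation}
Moreover, $Z_S$ has density
\begin{equation}
\label{eq:density}
    f_S(z)=\frac{c\,\kappa_s}{\sqrt{\det A_S}}\,\bigl(1-h_S(z)\bigr)_+^N,
\end{equation}
where $c$ depends only on $m$ and $d$, and $\sqrt{m/2}\le\kappa_s\le e\sqrt m$.
\end{lemma}

\begin{proof}
Let $B$ be the $d\times m$ matrix whose $i$-th column is $x_i-\mu_S$ for $i\in S$, and zero otherwise.
Its rows lie in $H$ and $BB^\top=W_S$, so the rows of $W_S^{-1/2}B$ are orthonormal vectors in $H$.
Taking $u=W_S^{-1/2}B\theta$ gives the first identity in~\eqref{eq:rep}, and Fact~\ref{fact:lift} gives the second.

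Since $u$ has density $c\,(1-\|u\|^2)_+^N$, the density of $Z_S$ is $c\,\rho^{-d-2N}(\det W_S)^{-1/2}(1-h_S(z))_+^N$.
By Fact~\ref{fact:lift}, this is~\eqref{eq:density} with $\kappa_s=\sqrt s\,\rho^{-(m-3)}$.
Finally, $1\le\rho^{-(m-3)}=(1+\frac1{s-1})^{(m-3)/2}\le e$.
\end{proof}

\subsubsection{Comparing the Densities in One Direction}

\begin{lemma}
\label{lem:domination}
Let $x,x'$ agree outside index $i$.
Let $S$ be $4k$-good for $x$, and let $T$ be $4k$-good for $x'$.
Suppose that $R=S\setminus\{i\}$ satisfies $R\subseteq T$ and $|R|\ge m-2k$.
Then, for every measurable $E\subseteq\bR^d$,
\[
    \pr{Z_S\in E}\le11\,\pr{Z'_T\in E}+3\eta .
\]
\end{lemma}

\begin{proof}
The matrix $A'_T-A_R$ is a sum of at most $2k$ terms $\tx'_\ell\tx_\ell'^\top$, each at most $A'_T/(4k)$.
Together with~\eqref{eq:delete}, this gives
\[
    \tfrac12A'_T\preceq A_R\preceq A'_T
    \qquad\text{and}\qquad
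    \tfrac12A_S\preceq A_R\preceq A_S .
\]
So the three matrices have the same range, and the three point sets have the same affine hull.
If the hull is a single point, both outputs equal that point.
Otherwise, pass to affine coordinates on the hull.
This preserves goodness, commutes with the output rule, and does not increase $d$, so that still $m\ge200kd$.
We may thus assume that all three matrices are invertible.

\emph{Adding the points of $T\setminus R$.}
Since $A_R\preceq A'_T$, we have $h'_T\le h_R$ everywhere.
Let $D=A_T'^{-1/2}(A'_T-A_R)A_T'^{-1/2}\succeq0$, so that $\tr D=\sum_{\ell\in T\setminus R}h'_T(x'_\ell)\le1/2$.
The inequality $\prod_j(1-\lambda_j)\ge1-\sum_j\lambda_j$ for $\lambda_j\in[0,1]$ yields
\begin{equation}
\label{eq:det}
    \frac{\det A_S}{\det A'_T}\ge\frac{\det A_R}{\det A'_T}=\det(\id-D)\ge1-\tr D\ge\frac12 .
\end{equation}

\emph{Deleting the point $i$.}
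We claim that, with probability at least $1-3\eta$, the point $z=Z_S$ satisfies
\begin{equation}
\label{eq:typical}
    1-h_R(z)\ge(1-1/m)\bigl(1-h_S(z)\bigr).
\end{equation}
If $i\notin S$, this holds because $R=S$ and $h_S(Z_S)\le1$.
Otherwise, use the notation of Lemma~\ref{lem:density} and let $v=W_S^{-1/2}(x_i-\mu_S)$, so that $\|v\|^2\le h_S(x_i)\le1/(4k)$.
Fact~\ref{fact:sphere}, with $(r,\tau)=(d,\frac12)$ and $(r,\tau)=(1,\frac k{4m})$, gives
\[
    \pr{\|u\|^2>\tfrac12}\le e^{d/2-m/16}\le\eta,
    \qquad
    \pr{\langle u,v\rangle^2>\tfrac1{16m}}\le e^{1/2-k/32}\le2\eta .
\]
Suppose that neither event occurs.
Then $1-h_S(z)\ge1/3$ by~\eqref{eq:rep}.
By the Sherman--Morrison formula, Fact~\ref{fact:lift}, and $m\ge64$,
\[
    h_R(z)-h_S(z)
    =\frac{(\tz^\top A_S^{-1}\tx_i)^2}{1-h_S(x_i)}
    =\frac{(1/s+\rho\langle u,v\rangle)^2}{1-h_S(x_i)}
    \le\frac43\left(\frac2m+\frac1{4\sqrt m}\right)^2
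    \le\frac1{3m}.
\]
These two bounds prove~\eqref{eq:typical}.

\emph{Conclusion.}
At every $z$ satisfying~\eqref{eq:typical}, we have $(1-h_S(z))_+^N\le2\,(1-h'_T(z))_+^N$, because $h'_T\le h_R$ and $(1-1/m)^N\ge1-N/m\ge1/2$.
By~\eqref{eq:density} and~\eqref{eq:det}, at every such $z$,
\[
    f_S(z)\le\frac{e\sqrt m}{\sqrt{m/2}}\cdot\sqrt2\cdot2\cdot f'_T(z)=4e\,f'_T(z)\le11\,f'_T(z).
\]
Integrate over the points of $E$ that satisfy~\eqref{eq:typical}.
The other points have probability at most $3\eta$ under $f_S$.
\end{proof}

\subsubsection{Averaging over the Threshold and the Subsample}

Let $M(x)$ be the result of Lines~\ref{ln:first}--\ref{ln:last} on $x$, and let $M_j(x)$ be that result when $J=j$.

\begin{proposition}
\label{prop:constant}
For all neighbors $x,x'$ and all measurable $E\subseteq\bR^d\cup\{\Fail\}$,
\[
    \pr{M(x)\in E}\le22\,\pr{M(x')\in E}+5\eta .
\]
\end{proposition}

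\begin{proof}
Consecutive $\pi_j$ differ by a factor of $2$, and $\pi_0=\pi_{2k}\le2^{-k}\le\eta$.
Let $x,x'$ agree outside index $i$.

Suppose that $j<2k$ and $M_j(x)$ does not fail.
Put $S=\Filter_{6k-j}(x)$ and $T=\Filter_{6k-j-1}(x')$, which are $4k$-good for $x$ and $x'$, respectively.
The set $S\setminus\{i\}$ has at least $m-(j+1)\ge m-2k$ elements, and is contained in $T$ by Lemma~\ref{lem:nesting}.
Hence $M_{j+1}(x')$ does not fail, and Lemma~\ref{lem:domination} applies.
For $E\subseteq\bR^d$, failing runs contribute nothing, so
\[
    \pr{M(x)\in E}
    \le\pi_{2k}+\sum_{j<2k}\pi_j\bigl(11\,\pr{M_{j+1}(x')\in E}+3\eta\bigr)
    \le22\,\pr{M(x')\in E}+4\eta .
\]
Exchanging the roles of $x$ and $x'$ above shows that, if $j\ge1$ and $M_j(x)$ fails, then $M_{j-1}(x')$ fails.
Thus $\pr{M(x)=\Fail}\le\pi_0+2\,\pr{M(x')=\Fail}$.
Adding the two bounds covers the events that contain $\Fail$.
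\end{proof}

\begin{proposition}
\label{prop:privacy}
Algorithm~\ref{alg:sampler} is $(\eps,\delta)$-DP.
\end{proposition}

\begin{proof}
Let $X,X'$ agree outside index $i$, let $Z,Z'$ be the outputs, and fix an event $E$.
Line~\ref{ln:subsample} selects $i$ with probability $p=m/n\le\eps/23$.
Let $a$ and $b$ be the probabilities of $Z\in E$ given that $i$ is, and is not, selected.
The datasets agree off $i$, so $\pr{Z'\in E}\ge(1-p)b$.

In a uniform tuple containing $i$, replace $i$ by a uniformly random unused index.
The result is a uniform tuple avoiding $i$, and the two subsamples of $X$ are neighbors.
Proposition~\ref{prop:constant} therefore gives $a\le22b+5\eta$, and so
\[
    \pr{Z\in E}=pa+(1-p)b\le\left(1+\frac{22p}{1-p}\right)(1-p)b+5p\eta\le e^\eps\,\pr{Z'\in E}+\delta .
\]
The last step uses $22p/(1-p)\le23p\le\eps$ and $5p\eta\le\eps\eta\le\delta$.
\end{proof}

\subsection{Putting the Pieces Together}
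\label{subsec:wrap}

\begin{proof}[Proof of Theorems~\ref{thm:formal} and~\ref{thm:informal}]
Utility and privacy are Propositions~\ref{prop:utility} and~\ref{prop:privacy}.
The sample bound of Theorem~\ref{thm:formal} follows from~\eqref{eq:params}, and implies that of Theorem~\ref{thm:informal} because $\eps\le1$.
For the running time we count, as usual, operations on real numbers and draws from standard distributions.
The filter performs $\cO(m^2)$ semidefiniteness tests, each taking $\cO(d^3)$ operations, and $\theta$ is obtained by centering and normalizing $m$ independent standard Gaussians.
\end{proof}

\end{document}
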